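# Universality of the entire pre-bounce evolution in modified loop quantum cosmology, beyond kinetic-energy domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the modified loop quantum cosmological model mLQC-I, numerical studies of seven families of inflationary potentials indicate that the contracting phase is universal when kinetic energy dominates at the bounce. They describe this phase by fitted formulas with errors at the percent level. We prove a stronger statement for general non-negative potentials, with no fitted constants and without kinetic-energy domination. The relevant small parameter $\epsilon$ compares the *derivatives* of the potential with the kinetic energy at the bounce. For $\epsilon\le10^{-3}$, the solution is the sum of a *universal transient* and a *gradient flow*, with explicit errors of order $\epsilon$ that are *uniform over the infinite past*. A second theorem treats bounces with almost no kinetic energy, and the two together cover all bounce data of the chaotic potential. We obtain the profile and the time of the transition of the equation of state in closed form. We also show that a potential-independent description of the expansion factor fails in the remote past, and we compute by how much.

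## I. Introduction

Inflationary spacetimes are past incomplete in general relativity [1], so the history preceding inflation requires new physics. In loop quantum cosmology (LQC), quantum geometry ends this history at a bounce of finite density [2]. What lies before the bounce depends on how the Hamiltonian constraint is regularized. Treating its Euclidean and Lorentzian parts separately leads to the model mLQC-I [3–5], whose contracting branch approaches a de Sitter spacetime of Planckian curvature [5,6]. The initial state of cosmological perturbations is often chosen on this branch [7,8], so one needs to control it arbitrarily far into the past.

For a massless field, the effective equations were solved exactly by Assanioussi, Dapor, Liegener and Pawłowski [5]. For several potentials, the phase portraits were analyzed by Li, Singh and Wang [9] and by de Haro [10], who noted that with a quadratic potential the field emerges from the minimum. Approximate post-bounce solutions were given in [11].

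The closest earlier work is that of Saeed, Pan, Brown, Cleaver and Wang [12]. They integrated the equations for seven families of potentials under the condition

$$K_B\equiv\tfrac12\dot\phi_B^2\gg V(\phi_B),\tag{1.1}$$

where $B$ labels the bounce. In each case they found a *pre-bouncing*, a *pre-transition* and a *pre-de Sitter* phase, in which the equation of state $w$ is near $1$, falls rapidly, and is near $-1$, respectively. They fitted $a(t)$ and $\phi(t)$ by potential-independent expressions with eight constants, and reported errors below 1% for all $t\le t_B$. Later studies rely on this picture [7,8]. In particular, Ref. [8] treats $\phi$ as asymptotically constant, while recording its leading residual velocity $V_{,\phi}/(3H_\Lambda)$, where $H_\Lambda$ is the de Sitter contraction rate. To our knowledge, no error bound has been proved for a general potential, and no analytical pre-bounce solution is available for inflationary potentials when (1.1) fails.

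In this paper we supply both. We replace (1.1) by

$$\epsilon\equiv\frac1{\dot\phi_B^2}\sup_J\max\left\{\frac{|V_{,\phi}|}{\sqrt{12\pi G}},\ \frac{|V_{,\phi\phi}|}{12\pi G}\right\}\le10^{-3},\tag{1.2}$$

where $J$ is a range of field values that can be read off from the potential. The height of the potential is not required to be small. For the chaotic potential, (1.2) allows $V(\phi_B)$ to be as large as 99.95% of the total energy.

The separation into fast and slow motions that we use goes back to Tikhonov and Fenichel [13]. For the slow-roll attractor in general relativity, see [14]. For approximate post-bounce solutions in LQC with kinetic or potential domination, see [15]. Our estimates are derived directly and use no theorem from these works. They start at the bounce itself, where the Hubble friction vanishes.

The paper is organized as follows. In Sec. II we put the dynamics in a form adapted to the contracting branch. In Sec. III we prove three theorems:

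- Theorem 1 bounds the Hubble rate for every potential and all bounce data.
- Theorem 2, the main result, gives the whole pre-bounce solution under (1.2).
- Theorem 3 treats bounces with arbitrarily small $K_B$.

In Sec. IV we derive the transition law and the remote-past behavior, and apply them to specific potentials. Sec. V contains our conclusions.

## II. Effective Dynamics of mLQC-I

The effective Hamiltonian is [3,6]

$$\mathcal H=\frac{3v}{8\pi G\lambda^2}\left[\sin^2\lambda b-\frac{g\sin^22\lambda b}{4\gamma^2}\right]+\frac{p_\phi^2}{2v}+vV(\phi),\qquad g\equiv1+\gamma^2,\tag{2.1}$$

where $v\propto a^3$, $\{b,v\}=4\pi G\gamma$, $\lambda^2=4\sqrt3\pi\gamma G$ and $\gamma=0.2375$. Throughout, $V$ is of class $C^2$ and $V\ge0$. We set $t_B=0$ and $a_B=1$, and quote numbers in Planck units.

Hamilton's equations and the constraint $\mathcal H=0$ give

$$\ddot\phi+3H\dot\phi+V_{,\phi}=0,\qquad\dot b=-4\pi G\gamma\dot\phi^2,\tag{2.2}$$

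$$H=\frac{\sin2\lambda b}{2\gamma\lambda}\left(1-2g\sin^2\lambda b\right),\qquad\rho\equiv\tfrac12\dot\phi^2+V=4g\rho_c^{\rm I}\sin^2\lambda b\left(1-g\sin^2\lambda b\right).\tag{2.3}$$

Here $\rho_c^{\rm I}=3/(32\pi G\lambda^2\gamma^2g)\simeq0.09688$ is the density at the bounce. The branch that becomes classical after the bounce has $0<\lambda b<\pi/2$ [6].

Let us introduce

$$\zeta=2g\sin^2\lambda b-1,\qquad\omega(\zeta)=\sqrt g\sin2\lambda b=\sqrt{\frac{(1+\zeta)(1+2\gamma^2-\zeta)}{g}},\qquad\nu=\sqrt{24\pi G\rho_c^{\rm I}}.$$

Then

$$\rho=\rho_c^{\rm I}(1-\zeta^2),\qquad3H=-\nu\zeta\omega(\zeta),\qquad\dot\zeta=-\nu\,\omega(\zeta)\frac{\dot\phi^2}{2\rho_c^{\rm I}}.\tag{2.4}$$

The bounce is at $\zeta=0$, and the pre-bounce regime lies in $0\le\zeta\le1$.

On this interval, $\omega$ first increases by a factor $g/\sqrt{1+2\gamma^2}<1.002$, reaching $\sqrt g$ at $\zeta=\gamma^2$. It then decreases to $\mu\equiv\omega(1)=2\gamma/\sqrt g\simeq0.4621$. Hence

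$$\mu\le\omega\le1.03,\qquad\omega(\zeta_1)\ge\frac{\omega(\zeta_2)}{1.002}\quad(0\le\zeta_1\le\zeta_2\le1).\tag{2.5}$$

The positive lower bound on $\omega$ is the property of mLQC-I that drives all our estimates. With $\alpha\equiv(1-5\gamma^2)/g\simeq0.6796$, we also have

$$\omega\frac{d(\zeta\omega)}{d\zeta}=\frac{1+2\gamma^2+3\gamma^2\zeta-2\zeta^2}{g}\in[-\alpha,\,1.06],\qquad\left|\frac{d(\zeta\omega)}{d\zeta}\right|\le1.5.\tag{2.6}$$

For the last bound, note that the derivative is at least $-\alpha/\mu$, and that it equals $\omega+\zeta(\gamma^2-\zeta)/(g\omega)<1.04$. Expanding about $\zeta=1$ gives

$$|H|=H_\Lambda+\frac{4\pi G\alpha}{3H_\Lambda}\rho+O(\rho^2),\qquad H_\Lambda=\frac{\nu\mu}3=\frac1{\lambda g}\simeq0.4163.\tag{2.7}$$

Now fix a scale $r\in(0,1]$, put $V_r=(1-r^2)\rho_c^{\rm I}$, and define

$$\tau=-r\nu t,\quad\varphi=\sqrt{12\pi G}\,\phi,\quad y=-\frac{\dot\phi}{r\sqrt{2\rho_c^{\rm I}}},\quad z=\frac\zeta r,\quad N=3\ln a,\quad W=\frac{V-V_r}{r^2\rho_c^{\rm I}}.$$

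The time $\tau$ runs backward from the bounce, and a prime denotes $d/d\tau$. Write $\Omega(z)=\omega(rz)$, $h(z)=z\Omega(z)$ and $F=\frac12W_{,\varphi}$. Then $H=-r\nu h/3$, and

$$\varphi'=y,\qquad y'=-hy-F(\varphi),\qquad z'=\Omega y^2,\qquad N'=h,\tag{2.8}$$

$$y^2+z^2=1-W(\varphi)\equiv R(\varphi)^2\le r^{-2},\qquad z(0)=N(0)=0.\tag{2.9}$$

By (2.6), $|\Omega\,dh/dz|\le1.06$ and $|dh/dz|\le1.5$ for every $r$.

## III. Analytical Solutions in the Pre-Bounce Regime

### A. Reference solutions

A bar will denote the solution with $W\equiv0$, that is, with the constant potential $V_r$. We take $\bar\varphi(0)=\varphi_B$ and $\bar y(0)=s$, where $s=-{\rm sgn}\,\dot\phi_B$ (either sign if $\dot\phi_B=0$). Solutions of this type in standard LQC were studied in [16].

Put $\bar z=\cos\theta$ and $\bar y=s\sin\theta$. Then $\theta'=-\Omega\sin\theta$, so $\theta$ decreases from $\pi/2$ to $0$, and

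$$\bar a^{3}=\frac1{\sin\theta},\qquad\bar\varphi=\varphi_*-s\int_0^\theta\frac{d\vartheta}{\omega(r\cos\vartheta)},\tag{3.1}$$

$$\varphi_*=\varphi_B+s\,\mathcal A(r),\qquad\mathcal A(r)=\int_0^{\pi/2}\frac{d\vartheta}{\omega(r\cos\vartheta)}.\tag{3.2}$$

We call $\varphi_*$ the *landing point*. To find the time, use $x(\zeta)=\cot\lambda b=\sqrt{(1+2\gamma^2-\zeta)/(1+\zeta)}$, for which $d\zeta/\omega=-2\sqrt g\,dx/(1+x^2)$. Partial fractions give

$$\tau=\frac12\Big[L_r(\zeta)-L_{-r}(\zeta)\Big]_{\zeta=0}^{\zeta=r\cos\theta},\qquad L_p(\zeta)=\frac1{\omega(p)}\ln\left|\frac{x(\zeta)+x(p)}{x(\zeta)-x(p)}\right|,\tag{3.3}$$

where $L_{-1}=x/\sqrt g$ is understood as a limit.

For $r=1$ this is the massless solution of [5], which we label by the subscript $0$. With $\xi=|\bar\varphi-\varphi_*|$ one has $x=\gamma\cosh\xi$, and

$$a_0^3=\frac{1+\gamma^2\cosh^2\xi}{2\gamma\sqrt g\sinh\xi},\qquad3H_\Lambda t=\left[\ln\tanh\frac\xi2+\frac{\gamma^2}g\cosh\xi\right]_{\xi_B}^{\xi},\qquad\sinh\xi_B=\frac{\sqrt g}\gamma.\tag{3.4}$$

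Thus $\mathcal A(1)=\xi_B\simeq2.1713$. This is a field displacement of $0.3536$, to be compared with the fitted value $0.3526$ of [12]. By (2.5), $\mathcal A(r)\le1.002\,\mathcal A(1)<2.18$ for all $r$. Letting $\xi\to0$ in (3.4), we find

$$a_0^{-6}\sim C_0e^{6H_\Lambda t},\qquad C_0=\frac{16\gamma^2}{g}\tanh^2\frac{\xi_B}2\,\exp\left[\frac{2\gamma^2}g(\cosh\xi_B-1)\right]\simeq0.780.\tag{3.5}$$

### B. Arbitrary potentials

Call a closed interval $J$ of values of $\varphi$ *confining* if:

- it contains $[\varphi_B-\frac52,\varphi_B+\frac52]$;
- $V$ is nondecreasing on the last $\frac52$ units before its right endpoint, if that is finite;
- $V$ is nonincreasing on the first $\frac52$ units after its left endpoint, if that is finite.

The whole line is always confining.

**Lemma 1.** *The solution exists for all $\tau\ge0$ and stays in every confining interval. If $V_{,\phi}$ and $V_{,\phi\phi}$ are bounded on such an interval, then $y\to0$ and $F(\varphi)\to0$ as $\tau\to\infty$.*

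*Proof.* Eq. (2.9) bounds $y$ and $z$, which gives global existence. The function $z$ is nondecreasing, and it is positive for $\tau>0$ unless the solution is static.

Suppose that $\varphi$ first reaches the right endpoint $\varphi_+$ at $\tau_2$. Let $\tau_1<\tau_2$ be the last time at which $\varphi=\varphi_+-\frac52$. On $[\tau_1,\tau_2]$ we have $(e^Ny)'=-e^NF\le0$. Hence $y>0$ on $(\tau_1,\tau_2)$, since otherwise $\varphi$ could not go on to reach $\varphi_+$.

There we write $y=R\sin\psi$ and $z=R\cos\psi$, with $0<\psi<\pi/2$. Eq. (2.8) gives

$$\psi'=-\Omega y-\frac{zF}{R^2}\le-\omega(rR\cos\psi)\,\varphi'.$$

Since $rR\le1$, Eq. (2.5) yields $\frac52\le1.002\,\mathcal A(1)<2.18$, a contradiction. The left endpoint is treated in the same way.

Finally, $\int_0^\infty y^2d\tau\le1/(r\mu)$ by the equation for $z$. Under the last hypothesis, $y'$ and $y''$ are bounded. Hence $y\to0$, then $y'\to0$, and therefore $F\to0$. ∎

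**Theorem 1.** *For every potential, all bounce data and every $r\in(0,1]$, the functions $h=h(z(\tau))$ and $\bar h=h(\bar z(\tau))$ satisfy*

$$|h-\bar h|\le2.3\sup_{[0,\tau]}|W(\varphi)|.\tag{3.6}$$

*In particular, for all $t\le0$,*

$$|H(t)-H_0(t)|\le5H_\Lambda\sup_J\frac{V}{\rho_c^{\rm I}},\tag{3.7}$$

*where $J$ is any confining interval.*

*Proof.* Let $D=\int_{\bar z}^zd\tilde z/\Omega(\tilde z)$, so that $D(0)=0$. Then

$$D'=y^2-\bar y^2=-W-(z+\bar z)(z-\bar z)=-W-\Gamma D,\qquad\Gamma\ge\mu\bar z.$$

From $\bar z'\ge\mu(1-\bar z^2)$ we get $\bar z\ge\tanh\mu\tau$. Therefore

$$|D(\tau)|\le\sup_{[0,\tau]}|W|\int_0^\tau\frac{\cosh\mu\tilde\tau}{\cosh\mu\tau}\,d\tilde\tau\le\frac1\mu\sup_{[0,\tau]}|W|.$$

By (2.6), $|h-\bar h|\le1.06|D|$, and $1.06/\mu<2.3$. For (3.7), take $r=1$ and use Lemma 1 and $2.3/\mu<5$. ∎

### C. A solution valid throughout the contracting phase

For a confining interval $J$, set $\epsilon=\sup_J\max\{|F|,|F_{,\varphi}|\}$. When $r^2=K_B/\rho_c^{\rm I}$, this is the parameter of Eq. (1.2), and $W(\varphi_B)=0$.

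Where $R>0$, define $h_*(\varphi)=h(R(\varphi))$ and $Q=F/h_*$. The *slow flow* is

$$\frac{d\chi}{d\sigma}=-Q(\chi).\tag{3.8}$$

In physical variables it reads $3|H|\dot\phi=V_{,\phi}$, with $H$ evaluated on the pre-bounce branch at $\rho=V(\phi)$. It is solved by one quadrature, and it moves the field downhill toward the past.

**Theorem 2.** *Let $K_B>0$, choose $r^2=K_B/\rho_c^{\rm I}$, and suppose that $\epsilon\le10^{-3}$.*

*(a) For all $\tau\ge0$,*

$$|\varphi-\bar\varphi|\le\epsilon(170+2.3\tau),\qquad|N-\bar N|\le17\epsilon\tau+6\epsilon^2\tau^2.\tag{3.9}$$

*(b) There are a solution $\chi$ of (3.8) and a Lipschitz function $\sigma(\tau)$, with*

$$|\chi(0)-\varphi_*|\le300\epsilon,\qquad\sigma(0)=0,\qquad|\sigma'-1|\le14\epsilon,$$

*such that for all $\tau\ge0$,*

$$\Big|\varphi(\tau)-\big[\bar\varphi(\tau)-\varphi_*+\chi(\sigma(\tau))\big]\Big|\le300\epsilon\,e^{-\tau/25},\tag{3.10}$$

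$$\Big|h(z(\tau))-\big[\bar h(\tau)-h(1)+h_*(\chi(\sigma(\tau)))\big]\Big|\le30\epsilon.\tag{3.11}$$

The transients $\bar\varphi-\varphi_*$ and $\bar h-h(1)$ depend on the potential only through the number $r$. Its shape enters only through the slow flow.

*Proof.* Put $k=0.45$. Derivatives of Lipschitz functions are understood almost everywhere.

*Step 1: the friction builds up.* Since $|y|'\le\epsilon$, for $\tau\le10$ we have $|\varphi-\varphi_B|\le10.05$. Hence $|W|\le0.0201$ and $R\ge0.989$ for these times.

As long as $R\ge R_0$, we have $z'\ge\mu(R_0^2-z^2)$, and so $z\ge R_0\tanh(\mu R_0\tau)$. This gives $z(10)>0.98$. Since $R\ge z$ and $z$ is nondecreasing, $R\ge0.98$ for all $\tau$. Using the same inequality with $R_0=0.98$, and $0.98\mu>k$, we obtain

$$h,\ \bar h\ge k\tanh k\tau,\qquad e^{N(\tilde\tau)-N(\tau)}\le\frac{\cosh k\tilde\tau}{\cosh k\tau}\quad(\tilde\tau\le\tau).\tag{3.12}$$

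*Step 2: proof of (a).* Integrating $(e^Ny)'=-e^NF$ with (3.12) gives

$$|y-se^{-N}|\le\frac\epsilon k,\qquad\bar y=se^{-\bar N},\qquad e^{-N},\ e^{-\bar N}\le{\rm sech}\,k\tau.\tag{3.13}$$

Thus $|y|\le1.003$ and $|\varphi-\varphi_B|\le3.5+2.25\epsilon\tau$. It follows that $|W|\le7\epsilon+4.5\epsilon^2\tau$, and Theorem 1 yields

$$|h-\bar h|\le17\epsilon+11\epsilon^2\tau.\tag{3.14}$$

Integration gives the bound on $N-\bar N$. Next, $|y-\bar y|\le\epsilon/k+2|N-\bar N|e^{-k\tau}$, whence

$$|\varphi-\bar\varphi|\le\frac{\epsilon\tau}k+\frac{34\epsilon}{k^2}+\frac{24\epsilon^2}{k^3}\le\epsilon(170+2.3\tau).$$

*Step 3: the velocity locks to the slow flow.* At points of $J$ where $R\ge0.98$, we have $h_*\ge k$ and $R_{,\varphi}=-F/R$. Together with $R-z=y^2/(R+z)$, this gives

$$|h_{*,\varphi}|\le1.54\epsilon,\qquad|Q|,\ |Q_{,\varphi}|\le2.25\epsilon,\qquad|h(z)-h_*(\varphi)|\le1.54y^2.\tag{3.15}$$

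Define $E=y-\bar y+Q(\varphi)$. Eq. (2.8) implies the identity

$$E'=-hE+(h-h_*)Q+Q_{,\varphi}\,y-(h-\bar h)\bar y.\tag{3.16}$$

By (3.15), the second and third terms together are bounded by $5.8\epsilon|y|$.

Let $M=|E|-14\epsilon|Q|$. Using $|Q'|\le2.25\epsilon|y|$, $|y|\le|E|+|Q|+|\bar y|$ and (3.14), we find

$$M'\le-(h-6\epsilon)M+\epsilon\big[6-14(h-6\epsilon)\big]|Q|+\epsilon(23+11\epsilon\tau)|\bar y|.\tag{3.17}$$

For $\tau\ge5$, Eq. (3.12) gives $h\ge0.44$, so the square bracket is negative. For $\tau\le5$, the term containing it is at most $0.014\epsilon\le\epsilon\,{\rm sech}\,k\tau$. Hence, for all $\tau$,

$$M'\le-(h-6\epsilon)M+\epsilon(24+11\epsilon\tau)\,{\rm sech}\,k\tau,\qquad M(0)\le2.25\epsilon.$$

By (3.12), $M\le\epsilon e^{6\epsilon\tau}(2.25+24\tau+5.5\epsilon\tau^2)\,{\rm sech}\,k\tau$. Consequently,

$$|E|\le14\epsilon|Q(\varphi)|+\epsilon p(\tau),\qquad p(\tau)=(5+48\tau+0.011\tau^2)e^{-0.444\tau}.\tag{3.18}$$

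*Step 4: proof of (3.10).* By (3.18) we can write $E=-e_1Q(\varphi)+e_2$ with $|e_1|\le14\epsilon$ and $|e_2|\le\epsilon p$. One choice is $e_1=-14E\,{\rm sgn}(Q)/(14|Q|+p)$. Define $\sigma(\tau)=\int_0^\tau(1+e_1)\,d\tilde\tau$.

Let $I$ be the component of $\{\varphi\in J:R\ge0.98\}$ that contains $\varphi_B$. It contains the trajectory, by Step 1. It also contains $[\varphi_B-\frac52,\varphi_B+\frac52]$, where $|W|\le5\epsilon$. Extend $Q$ by constants outside $I$, so that it has Lipschitz constant $2.25\epsilon$ on the whole line.

The function $\Psi=\varphi-\bar\varphi+\varphi_*$ obeys

$$\Psi'=-\sigma'Q(\Psi)+e_3,\qquad e_3=e_2+\sigma'\big[Q(\Psi)-Q(\varphi)\big].$$

Since $|\Psi-\varphi|=|\bar\varphi-\varphi_*|\le(2/k)e^{-k\tau}$, we have $|e_3|\le\epsilon(16+48\tau+0.011\tau^2)e^{-0.444\tau}$.

For $T>0$, let $\chi_T$ solve (3.8) with $\chi_T(\sigma(T))=\Psi(T)$. As $2.25\epsilon\sigma'<0.004$, Gronwall's inequality applied backward from $T$ gives, for $\tau\le T$,

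$$\begin{aligned}|\Psi(\tau)-\chi_T(\sigma(\tau))|&\le\int_\tau^\infty e^{0.004\tilde\tau}|e_3|\,d\tilde\tau\\&\le\epsilon(285+110\tau+0.025\tau^2)e^{-0.44\tau}\le300\epsilon\,e^{-\tau/25}.\end{aligned}$$

Because $\Psi(0)=\varphi_*$, the values $\chi_T(0)$ lie within $300\epsilon$ of $\varphi_*$. They therefore converge along a sequence $T\to\infty$, and the limiting solution $\chi$ satisfies (3.10).

It remains to check that the extension of $Q$ is not used by $\chi$. We have $|\chi(0)-\varphi_B|\le2.18+0.3<\frac52$, so $\chi(0)\in I$. A finite endpoint of $I$ is either an endpoint of $J$ or a point where $W$ attains its maximum over $I$. In both cases $-Q$ does not point outward there. Thus $\chi$ stays in $I$.

*Step 5: proof of (3.11).* Note that $h(1)=h_*(\varphi_B)$, and consider

$$\Delta=(h-\bar h)-\big(h_*(\varphi)-h(1)\big).$$

If $\epsilon\tau\le0.1$, Step 2 and (3.15) give $|\Delta|\le18.1\epsilon+1.54\epsilon\times3.73<24\epsilon$.

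If $\epsilon\tau\ge0.1$, then ${\rm sech}\,k\tau\le\epsilon$, so $|\bar y|\le\epsilon$ and $|y|\le3.3\epsilon$. The last bound in (3.15) holds for the reference solution as well, and it gives $|\Delta|\le1.54(y^2+\bar y^2)<\epsilon$.

Finally, $|\varphi-\chi(\sigma)|\le2.48$, so replacing $h_*(\varphi)$ by $h_*(\chi(\sigma))$ costs less than $4\epsilon$. ∎

### D. Bounces with almost no kinetic energy

When $K_B$ is too small for (1.2), we keep the scale $r$ fixed instead of tying it to $K_B$.

**Theorem 3.** *Choose any $r\in(0,1]$ such that $r^2\rho_c^{\rm I}\ge K_B\ge0$ and $\epsilon=\sup_J\max\{|F|,|F_{,\varphi}|\}\le10^{-3}$. Then $|y|\le1.003$ for all $\tau\geq 0$, and $0\le h\le1.03$ while $z\le1$. If $z(\tau_1)=1$, then for all $\tau\ge\tau_1$,*

$$|\varphi'+Q(\varphi)|\le14\epsilon|Q(\varphi)|+1.01e^{-0.45(\tau-\tau_1)},\qquad|h-h_*(\varphi)|\le1.54y^2.\tag{3.19}$$

*Such a time $\tau_1$ exists if $J$ is compact and contains no critical point of $V$ with $V_r\le V\le\rho_c^{\rm I}$.*

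*Proof.* We have $|y(0)|\le1$. Consider an interval on which $|y|\ge1$, beginning at a time $\tau_0$ with $|y(\tau_0)|=1$. There $z\ge\mu(\tau-\tau_0)$, so $|y|'\le\epsilon-\mu^2(\tau-\tau_0)$. Hence $|y|\le1+\epsilon^2/(2\mu^2)<1.003$. The bound on $h$ follows from (2.5).

For $\tau\ge\tau_1$ we have $R\ge z\ge1$ and $h\ge\mu$, so (3.15) holds. Repeat Step 3 with $\bar y$ replaced by zero. The square bracket in (3.17) is now negative at all times, and $M'\le-(h-6\epsilon)M$. Since $M(\tau_1)\le1.01$ and $\mu-6\epsilon>0.45$, we obtain (3.19).

If $z<1$ for all $\tau$, then Lemma 1 and (2.9) show that every limit point of $\varphi$ is a critical point with $V_r\le V\le\rho_c^{\rm I}$. This proves the last claim. ∎

Such a universe is almost static near the bounce. Further in the past it follows the same slow flow as in Theorem 2.

## IV. Evolution with Inflationary Potentials

### A. The transition of the equation of state

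**Corollary 1.** *Under the hypotheses of Theorem 2, let $V_*=V(\phi_*)>0$ and $\eta=\epsilon\sqrt{K_B/V_*}$. For $\epsilon\tau\le10^{-2}$, the equation of state $w=(\frac12\dot\phi^2-V)/\rho$ satisfies*

$$\left|w-\tanh\left(\frac12\ln\frac{K_B}{V_*\bar a^6}\right)\right|\le19\eta+38\epsilon\tau+(680+10\tau)\eta^2.\tag{4.1}$$

*Proof.* Let $u=V/K_B$, $u_*=V_*/K_B$, $\mathbf X=(|y|,\sqrt u)$ and $\bar{\mathbf X}=(|\bar y|,\sqrt{u_*})$. The two quantities compared in (4.1) are the cosines of twice the polar angles of these vectors. They therefore differ by at most $2|\mathbf X-\bar{\mathbf X}|/|\bar{\mathbf X}|$.

Eqs. (3.9) and (3.13) give $|y-\bar y|\le2.25\epsilon+19\epsilon\tau|\bar y|$ in the stated range. By (3.1), $|\bar\varphi-\varphi_*|\le\pi|\bar y|/(2\mu)\le3.4|\bar y|$. Since $u_{,\varphi}=2F$,

$$|\sqrt u-\sqrt{u_*}|\le2\eta|\varphi-\varphi_*|\le6.8\eta|\bar y|+2\eta\epsilon(170+2.3\tau).$$

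Adding the two bounds and using $|\bar{\mathbf X}|\ge\max\{|\bar y|,\sqrt{u_*}\}$ gives (4.1). ∎

When $V(\phi_B)$ and $V_*$ are much smaller than $\rho_c^{\rm I}$, we may insert the asymptotic form (3.5) into (4.1). To leading order,

$$w\simeq\tanh\big[3H_\Lambda(t-t_w)\big],\qquad t_w=-\frac1{6H_\Lambda}\ln\frac{C_0\rho_c^{\rm I}}{V(\phi_*)}.\tag{4.2}$$

This accounts for the three phases found in [12]. The shape of the transition does not depend on the potential: $w$ passes between $0.9$ and $-0.9$ in $2.36$ Planck times. Its position is fixed by the value of the potential at the landing point. For $V_*\gtrsim K_B$, Eq. (4.1) still applies and shows that the phase with $w\simeq1$ is absent.

### B. The remote past

The slow flow carries the field away from the landing point. Its effect on the expansion factor remains finite even when the amplitude of the potential tends to zero.

**Corollary 2.** *Let $V=\delta\,\mathcal V$, where $\mathcal V(0)=0$, $\phi\mathcal V_{,\phi}>0$ for $\phi\ne0$, and $\mathcal V/\mathcal V_{,\phi}$ is integrable near $0$. Fix $\phi_B$ and the sign of $\dot\phi_B$, and let $\phi_*$ be the landing point for $r=1$. Then*

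$$\lim_{\delta\to0}\ \lim_{t\to-\infty}\ln\frac{a(t)}{a_0(t)}=4\pi G\alpha\int_0^{\phi_*}\frac{V}{V_{,\phi}}\,d\phi.\tag{4.3}$$

*Proof.* The interval $|\varphi|\le|\varphi_B|+\frac52$ is confining. On it, $V$ and $\epsilon$ are $O(\delta)$, and $r=1-O(\delta)$. The inner limit equals $\int_{-\infty}^0(|H|-|H_0|)\,dt$, which we split at $t_1=-\delta^{-1/2}$. By (3.7), the range $[t_1,0]$ contributes $O(\delta^{1/2})$.

For $t\le t_1$, the integral of $|H_0|-H_\Lambda$ is exponentially small, and $\rho=O(\delta)$ by (3.13). By (2.7), it remains to evaluate

$$\big(1+O(\delta)\big)\frac{4\pi G\alpha}{3H_\Lambda}\int_{-\infty}^{t_1}\left(\tfrac12\dot\phi^2+V\right)dt.$$

Since $\dot\rho=3|H|\dot\phi^2$, the kinetic term contributes $O(\rho(t_1))=O(\delta)$.

In the potential term, (3.10) allows us to replace $\varphi$ by $\chi(\sigma)$ with an exponentially small error. Along the slow flow, $dt=(1+O(\delta))\,3H_\Lambda\,d\phi/V_{,\phi}$. The field runs monotonically from $0$ at $t=-\infty$ to $\phi_*+o(1)$ at $t_1$. Changing the integration variable to $\phi$ gives (4.3). ∎

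The right-hand side of (4.3) is $\alpha/2\simeq0.34$ times the usual slow-roll e-fold integral $8\pi G\int_0^{\phi_*}(V/V_{,\phi})\,d\phi$. It depends on the shape of the potential and on $\phi_B$. Therefore *no formula independent of these can approximate $a(t)$ within 1% for all $t\le t_B$*. The fits of [12] must be restricted to times short compared with the time scale of the slow flow.

### C. Chaotic potential

Let $V=\frac12m^2\phi^2$ with $m=1.26\times10^{-6}$, as in [12]. The allowed data are $|\varphi_B|\le\varphi_{\max}=\nu/m\simeq2.145\times10^6$. The interval $|\varphi|\le|\varphi_B|+\frac52$ is confining, and

$$\epsilon=\frac{|\varphi_B|+5/2}{r^2\varphi_{\max}^2}<\frac{4.7\times10^{-7}}{r^2}.\tag{4.4}$$

Theorem 2 thus applies whenever $K_B\ge5\times10^{-4}\rho_c^{\rm I}$. Theorem 3, with $r^2=5\times10^{-4}$, applies to all remaining data, and $\tau_1$ exists for them.

For this potential, the shift of $\chi(0)$ and the function $\sigma$ can be removed from (3.10). Along the slow flow $\zeta^2=1-\varphi^2/\varphi_{\max}^2$, so

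$$Q^2\propto\frac{1-\zeta}{\zeta^2(1+2\gamma^2-\zeta)}.$$

This decreases with $\zeta$. Hence $Q$ increases with $\varphi$, and solutions of (3.8) do not separate.

Let $\chi_*$ be the solution with $\chi_*(0)=\varphi_*$. Then $|\chi-\chi_*|\le300\epsilon$. Its speed is nonincreasing, so $\sigma|Q(\chi_*(\sigma))|\le|\varphi_*|$ for every $\sigma\ge0$. This gives $|\chi_*(\sigma(\tau))-\chi_*(\tau)|\le14\epsilon|\varphi_*|/(1-14\epsilon)$. Combining these bounds with (3.10), we obtain

$$\Big|\varphi(\tau)-\big[\bar\varphi(\tau)-\varphi_*+\chi_*(\tau)\big]\Big|\le\epsilon\,(600+15|\varphi_*|)\qquad\text{for all }\tau\ge0.\tag{4.5}$$

For $\phi_B=1.2$ and $\dot\phi_B>0$, the error in $\phi$ is below $3\times10^{-10}$ over the entire past. For $V(\phi_B)=\rho_c^{\rm I}/2$, where (1.1) fails, it is about $10^{-5}|\phi_*|$ at most.

In the first example, the field leaves $\phi_*\simeq0.846$ on the time scale $3H_\Lambda/m^2\simeq8\times10^{11}$. Eq. (4.3) becomes $a/a_0\to\exp(\pi G\alpha\phi_*^2)$, which is a factor of about $4.6$.

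### D. Starobinsky and other potentials

The Starobinsky potential is $V=V_0(1-e^{-2\varphi/3})^2$, with $V_0=3m^2/(32\pi G)$ and $m=2.49\times10^{-6}$. The half-line $\varphi\ge\varphi_-\equiv\min\{\varphi_B,0\}-\frac52$ is confining, and

$$\epsilon\le\frac{8V_0}{9K_B}e^{-4\varphi_-/3}.\tag{4.6}$$

The table below evaluates Eqs. (4.2), (4.4) and (4.6), and lists the approximate transition times reported in [12]. The Starobinsky data are among those used there. The chaotic value of $\phi_B$ is our own representative choice.

| Potential | $\phi_B$ | ${\rm sgn}\,\dot\phi_B$ | bound on $\epsilon$ | $V(\phi_*)$ | $t_w$ | Ref. [12] |
|---|---|---|---|---|---|---|
| Chaotic | $1.2$ | $+$ | $2.2\times10^{-12}$ | $5.7\times10^{-13}$ | $-10.3$ | $-10$ |
| Starobinsky | $-1.40$ | $+$ | $4.6\times10^{-6}$ | $3.2\times10^{-7}$ | $-5.0$ | $-5$ |
| Starobinsky | $3.47$ | $-$ | $4.8\times10^{-11}$ | $1.9\times10^{-13}$ | $-10.7$ | $-10.5$ |

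The large difference between the two Starobinsky times is now explained: one solution lands on the exponential wall, and the other on the plateau.

The generalized Starobinsky potentials are handled with the same half-line. The polynomial, T-model and natural potentials of [12] have bounded first and second derivatives. For them one may take $J=\mathbb R$, and $\epsilon$ is proportional to the amplitude of the potential divided by $K_B$.

Some condition on the shape of the potential is unavoidable. Suppose that $V$ vanishes near $\phi_B$ but exceeds $\rho_c^{\rm I}$ at a distance $0.1$ in the direction of the backward motion. Then (1.1) holds, yet the field cannot complete the universal displacement $0.3536$. Thus (1.1) alone is not sufficient for universality, and Theorem 2 shows that it is not necessary.

## V. Conclusions and Remarks

We have turned the numerical picture of a universal pre-bounce evolution in mLQC-I [12] into theorems for general potentials, and extended it to potential-dominated bounces. Under condition (1.2), the evolution toward the past has two parts. A universal transient, labeled only by $K_B/\rho_c^{\rm I}$, brings the field to the landing point (3.2). A gradient flow then takes it downhill. Their sum reproduces the field and the Hubble rate with explicit errors of order $\epsilon$ at all times, after a change of at most $14\epsilon$ in the rate of the slow clock.

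The three phases of [12] follow from Eq. (4.1), and the transition time is given by (4.2). Independence of the potential, however, does not persist into the remote past, as Eq. (4.3) quantifies. This should be taken into account when a state for the perturbations is specified at $t\to-\infty$ with the field held at its landing value.

Our results concern the homogeneous effective equations before the bounce, with $V\ge0$, and the constants have not been optimized. Theorem 3 does not determine the duration of the almost static stage. For potentials so steep that $\epsilon>10^{-3}$ for every admissible $r$, such as the upper part of the Starobinsky wall, only Lemma 1 and Theorem 1 apply.
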